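\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf The $\N=4$ SYM effective action to all orders in the\\[2mm]
field strength in bi-harmonic superspace}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which Lagrangians built from the Maxwell field strength and the six scalars of an abelian $\N=4$ vector multiplet admit an on-shell $\N=4$ completion. Let $f$ and $\bar f$ be the squares of the self-dual and anti-self-dual field strengths. Apart from the free terms, the admissible Lagrangians are exactly $hf\bar f+kf^2\bar f^2$, where $h$ is a harmonic function of the scalars and $k$ is an arbitrary function of the scalars, $f$ and $\bar f$. For every admissible scale- and $SO(6)$-invariant term we give a closed-form completion invariant under $PSU(2,2|4)$. This extends the $\N=4$ superfield form of the one-loop $\N=4$ SYM effective action from its leading $F^4$ term to all orders in $F$. The result is the full one-loop action through eight derivatives and in two infinite families of higher terms, whose coefficients are given by Bernoulli numbers.
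\end{abstract}

\section{Introduction}

On the Coulomb branch of $\N=4$ supersymmetric Yang-Mills (SYM) theory the light fields form abelian vector multiplets. Their effective action describes the interaction of separated D3-branes and inherits the superconformal symmetry $PSU(2,2|4)$, spontaneously broken by the scalars $X$. No off-shell formulation with sixteen manifest supercharges is known. One therefore usually computes the action for part of the multiplet and restores the other fields by symmetry.

For the leading term $F^4/X^4$ this has been done completely. Its coefficient is one-loop exact \cite{DS}, its dependence on the hypermultiplet was found in \cite{BI,BIP}, and it has been written in several harmonic superspaces \cite{BS,BIS}. Buchbinder, Ivanov and Ivanovskiy \cite{BII} introduced a bi-harmonic superspace in which $\N=4$ supersymmetry is manifest on shell, and gave the $F^4$ term in this form. They proposed the completion of the terms $F^6,F^8,\dots$ as a further problem.

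Several partial results on this problem are available. The one-loop action is known to all orders in $F$ in the $\N=2$ gauge sector \cite{BKT}. Its extension to constant hypermultiplets \cite{BBP} is not invariant under the hidden supersymmetry beyond the $F^4$ term, and only the leading part of the $F^8$ completion was obtained there. Polynomial invariants were studied in \cite{DHHK,LSWY,CDI}. Chen, Huang and Wen \cite{CHW} showed that the terms $F_-^2F_+^{2q}$, $q\geq2$, have no $SU(4)$-invariant completion of their own. The closest positive result is the one-instanton action of Bianchi, Morales and Wen \cite{BMW}. It is a chiral superspace integral and supplies completions of the terms $F_-^4F_+^{2q}$. Its eight-derivative part was tested against the soft theorems in \cite{Soft}. To our knowledge there has been no general criterion, no superconformal completion of $F_-^{2p}F_+^{2q}$ with $p,q\geq3$, and no $\N=4$ form of the one-loop action to all orders.

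In this paper we supply all three. We prove a necessary and sufficient condition for a completion to exist, with arbitrary dependence on the six scalars. We then construct a superconformal completion of each admissible scale- and $SO(6)$-invariant term and assemble the one-loop action from them. As a by-product we explain why the three quartic invariants of \cite{BII} have the same Maxwell part, a question left open there.

The paper is organized as follows. Section 2 fixes the setting and derives the rules of Grassmann integration. Section 3 contains the criterion, and section 4 the superconformal invariants. The one-loop action is treated in section 5. Section 6 summarizes the results and their limits. Two calculations are placed in Appendices A and B.

\section{Abelian $\N=4$ multiplet in bi-harmonic superspace}

\subsection{Superfield strengths}

The spinor derivatives obey $\{D^I_\alpha,\bar D_{\dot\alpha J}\}=-2i\delta^I_J\partial_{\alpha\dot\alpha}$, $I=1,\dots,4$. The constraints of \cite{Sohnius}, in the normalization of \cite{BII}, are
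\be
\{\nabla^I_\alpha,\nabla^J_\beta\}=-2i\epsilon_{\alpha\beta}W^{IJ},\qquad
\{\nabla^I_\alpha,\bar\nabla_{\dot\alpha J}\}=-2i\delta^I_J\nabla_{\alpha\dot\alpha},
\ee
together with their conjugates and the reality condition $\bar W_{IJ}=\frac12\varepsilon_{IJKL}W^{KL}$. In the abelian case the Bianchi identities imply the free equations of motion and
\be
D^I_\alpha\bar W_{JK}=\delta^I_J\lambda_{\alpha K}-\delta^I_K\lambda_{\alpha J},\qquad
D^I_\alpha\lambda_{\beta J}=2\delta^I_JF_{\alpha\beta},\qquad D^I_\alpha F_{\beta\gamma}=0.
\label{Bianchi}
\ee
The same relations hold for $\bar D$, $W^{JK}$, $\bar\lambda^J_{\dot\alpha}$, $\bar F_{\dot\alpha\dot\beta}$. The remaining spinor derivatives, $D\bar\lambda$, $D\bar F$, $\bar D\lambda$, $\bar DF$, are $x$-derivatives of these fields. The self-dual part of $[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]$ is $-i\epsilon_{\dot\alpha\dot\beta}F_{\alpha\beta}$, so the Maxwell invariants
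\be
f=\det F_{\alpha\beta},\qquad \bar f=\det\bar F_{\dot\alpha\dot\beta}
\ee
are equal to $(\vec B\pm i\vec E)^2$.

In bi-harmonic superspace \cite{BII} one splits $I=(i,A)$ and introduces two sets of $SU(2)$ harmonics, $u^\pm_i$ and $v^{\hat\pm}_A$. The superfield strengths are $W=W^{12}$, $\bar W=W^{34}$ and $\phi^{iA}=iW^{iA}$, with projections $\phi^{+\hat+}=\phi^{iA}u^+_iv^{\hat+}_A$, etc. We denote by $X_a$, $a=1,\dots,6$, the real and imaginary parts of $W^{12},W^{13},W^{14}$. Then
\be
X^2=\tfrac14W^{IJ}\bar W_{IJ}=W\bar W+\phi^{+\hat+}\phi^{-\hat-}-\phi^{+\hat-}\phi^{-\hat+}
\ee
is the squared mass of a multiplet of unit charge, and $W^{IJ}\bar W_{KJ}=\delta^I_KX^2$. We write $\Delta=\partial^2/\partial X_a\partial X_a$.

\subsection{General structure of invariants}

By a local expression we mean a formal power series in $X-X_0$, $\lambda$, $\bar\lambda$, $F$, $\bar F$ and their $x$-derivatives, taken modulo the free equations of motion. Here $X_0\neq0$ is an arbitrary vacuum, and functions of $X$ stand for their Taylor series at $X_0$. An \emph{invariant} is a functional $\int d^4x\,L$, where $L$ is a local Lorentz scalar and $DL$, $\bar DL$ are total derivatives of local expressions. As in \cite{BI,BII}, this means on-shell invariance under the undeformed transformations.

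A monomial has \emph{bidegree} $(a,b)$ if its factors carry $a$ undotted and $b$ dotted indices in total. Its \emph{order}, or number of derivatives, is $(a+b)/2$. Thus $f^p\bar f^q$ has bidegree $(4p,4q)$. The operators $D$, $\bar D$, $\partial$ have definite bidegrees and preserve the degree in the fields. They also commute with $\partial/\partial X_a$. Hence the homogeneous parts of an invariant are invariants, and so are its $X$-derivatives.

Let $L_c$ be the restriction of $L$ to \emph{constant fields}, obtained by setting all $x$-derivatives to zero. Total derivatives restrict to zero, so $L_c$ depends only on the invariant and obeys $DL_c=\bar DL_c=0$. By Lorentz invariance its bosonic part has the form
\be
[L]\equiv L_c\big|_{\lambda=\bar\lambda=0}=\sum_{p,q\geq0}c_{pq}(X)\,f^p\bar f^q .
\ee
We call the invariant a \emph{completion} of $[L]$.

\subsection{Grassmann integration}

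We normalize the full measure by
\be
\int d^{20}z\,K=\int d^4x\,D^8\bar D^8K,\qquad
D^8=D^1_1D^2_1D^3_1D^4_1\,D^1_2D^2_2D^3_2D^4_2 ,
\ee
with $\bar D^8$ defined in the same way. The integrals over $u$ and $v$ are omitted when the integrand does not depend on them.

Put $\partial^{IJ}=\partial/\partial\bar W_{IJ}$. Its Pfaffian is $\Delta/4$. By (\ref{Bianchi}),
\be
D^I_\alpha=\lambda_{\alpha J}\,\partial^{IJ}+2F_{\alpha\beta}\frac{\partial}{\partial\lambda_{\beta I}} .
\label{Dop}
\ee
This holds exactly on functions of $X,\lambda,F$, and on all functions of constant fields. Define a nilpotent six-vector $\xi$, regarded as a shift of $\bar W_{IJ}$, by
\be
\xi_{IJ}=-\tfrac12\lambda_{\alpha I}(F^{-1})^{\alpha\beta}\lambda_{\beta J},\qquad Y=X+\xi .
\ee
Define $\bar\xi$ and $\bar Y=X+\bar\xi$ in the same way from $\bar\lambda,\bar F$. Equation (\ref{Dop}) gives $DY=0$, so in the variables $(Y,\lambda,F)$ one has simply $D=2F\,\partial/\partial\lambda$. Therefore \emph{a function of $X,\lambda,F$ annihilated by all $D$ is obtained from its value at $\lambda=0$ by the substitution $X\to Y$.} On constant fields $D\bar\xi=\bar D\xi=0$, and the same argument in both chiralities gives, for any invariant,
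\be
L_c=[L](X+\xi+\bar\xi,\,f,\,\bar f).
\label{shift}
\ee

Now let $K=K(X,F)$. At $\lambda=0$ a product of operators (\ref{Dop}) acting on $K$ is evaluated by Wick's theorem, with the contraction $D^I_\alpha D^J_\beta\to-2F_{\alpha\beta}\partial^{IJ}$. For diagonal $F$ the two factors of $D^8$ give $F_{11}^2\Delta$ and $F_{22}^2\Delta$. Lorentz invariance extends the result to all $F$. Since $D^8K$ is annihilated by all $D$, we obtain the exact identity
\be
D^8K(X,F)=f^2\,(\Delta^2K)(Y,F).
\label{D8}
\ee
Applying Wick's theorem in both chiralities, we also get
\be
[D^8\bar D^8K(X,F,\bar F)]=f^2\bar f^2\,\Delta^4K .
\label{D16}
\ee

\section{Solving the completion problem}

In this section we prove the following criterion.

\medskip\noindent
\emph{A series $\sum c_{pq}(X)f^p\bar f^q$ has an $\N=4$ completion if and only if it has the form}
\be
c_{00}+c_{10}f+c_{01}\bar f+h(X)\,f\bar f+k(X,f,\bar f)\,f^2\bar f^2,\qquad \Delta h=0,
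\label{criterion}
\ee
\emph{where $c_{00},c_{10},c_{01}$ are constants and $k$ is an arbitrary power series. On constant fields, fermions included, the completion is unique.}
\medskip

The last assertion is (\ref{shift}). For the rest, each bidegree can be treated separately, so we take $[L]=c(X)f^p\bar f^q$.

\subsection{Constraints from constant fields}

The left side of (\ref{shift}) is polynomial in $F$, while $\xi$ contains $F^{-1}$. The poles must cancel. This is a version of the multi-fermion argument of \cite{PSS}.

If $p=0$, the term linear in $\xi$ has degree $-1$ in $F$ and must vanish. Hence $c$ is constant. If $p=1$, the coefficient of $\lambda_{11}\lambda_{12}\lambda_{13}\lambda_{14}$ is a nonzero multiple of
\[
\frac{F_{22}^2}{f}\,\bar f^{\,q}\,\Delta c .
\]
It is polynomial only if $\Delta c=0$. The same conclusions hold for $q=0$ and $q=1$.

\subsection{Constraints from plane waves}

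It remains to exclude $p\leq1$, $q\geq2$, and the conjugate case. We adapt the amplitude argument of \cite{CHW}. It suffices to prove $c(X_0)=0$, because the same proof applies to all $X$-derivatives of the invariant.

Put $n=2p+2q$. Evaluate the part of $L$ of degree $n$ in the fields on $n$ plane waves, with complex null momenta $\mu_{i\alpha}\tilde\mu_{i\dot\alpha}$ that sum to zero. Total derivatives drop out. Let $\langle ij\rangle$ and $[ij]$ be the determinants of $(\mu_i,\mu_j)$ and $(\tilde\mu_i,\tilde\mu_j)$. Let $A_S$ be the vertex with $F=\mu\mu$ on the legs in the set $S$ and $\bar F=\tilde\mu\tilde\mu$ on all others.

The supervertex is a polynomial in the Grassmann variables $\eta^I_i$ that label the states. It is annihilated by multiplication by each of the eight supercharges $\sum_i\mu_{i\alpha}\eta^I_i$, and so it is divisible by their product. This gives the standard Ward identities \cite{Ward}
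\be
A_\emptyset=0,\qquad \langle13\rangle^4A_{\{1,2\}}=\langle12\rangle^4A_{\{1,3\}}.
\label{Ward}
\ee
A term of bidegree $(4p,4q)$ with $n$ Maxwell fields contains no derivatives, so only $c(X_0)f^p\bar f^q$ contributes. Let $\bar H$ of a set of legs be the sum of $\prod[ij]^2$ over all pairings of that set. Then
\be
\begin{aligned}
p=0:&\qquad A_\emptyset=c(X_0)\,q!\,\bar H(1,\dots,n),\\
p=1:&\qquad A_{\{1,2\}}=c(X_0)\,q!\,\langle12\rangle^2\bar H(3,\dots,n).
\end{aligned}
\ee
Choose the $\tilde\mu_i$ real and generic, so that every $\bar H$ is positive. Momentum conservation determines $\mu_{n-1},\mu_n$ and leaves the other $\mu_i$ free. For $p=0$, the first identity in (\ref{Ward}) gives $c(X_0)=0$. For $p=1$, the second one gives
\be
c(X_0)\Big(\langle13\rangle^2\bar H(3,4,\dots,n)-\langle12\rangle^2\bar H(2,4,\dots,n)\Big)=0 .
\ee
Here $n\geq6$, so $\mu_1,\mu_2,\mu_3$ are free, and again $c(X_0)=0$. This proves that (\ref{criterion}) is necessary.

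\subsection{Construction of the completions}

The expressions $1$, $f$, $\bar f$ are invariant by themselves. Indeed, $Df=0$, and $\bar Df\propto F^{\alpha\beta}\partial_{\alpha\dot\alpha}\lambda_\beta$ is a total derivative on shell.

For the term $hf\bar f$ we use the known half-BPS invariants \cite{DHHK,LSWY}. Fix the harmonics, and let $\varphi$ be $\phi^{+\hat+}$ minus its vacuum value. It is annihilated by $D^+,D^{\hat+},\bar D^+,\bar D^{\hat+}$. The other eight derivatives, applied to $\varphi^{l+4}$, therefore give an invariant. By Wick's theorem it completes a nonzero multiple of $\varphi^lf\bar f$. Now rotate $X-X_0$ and the other fields by $SU(4)$. The images of $\varphi^l$ span the homogeneous harmonic polynomials of degree $l$, since these form an irreducible representation. Summing over $l$ gives any harmonic $h$.

For the last term, solve $\Delta^4K=k$ for a power series $K(X,f,\bar f)$. This is possible because $\Delta$ maps homogeneous polynomials of degree $l+2$ onto those of degree $l$. By (\ref{D16}), $\int d^{20}z\,K$ is a completion of $kf^2\bar f^2$. The criterion is proved.

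\section{$\N=4$ superconformal invariants}

Scale and $SO(6)$ invariance select the terms
\be
\ell_{pq}=\frac{f^p\bar f^q}{X^{4(p+q-1)}},\qquad p,q\geq1 .
\ee
The function $X^{-4}$ is harmonic, so the criterion allows exactly $(p,q)=(1,1)$ and $p,q\geq2$. We now show that \emph{each allowed $\ell_{pq}$ has a completion $\Gamma_{pq}$ invariant under the whole of $PSU(2,2|4)$.}

The completion $\Gamma_{11}$ is the action of \cite{BI}. In terms of the $\N=2$ superfields $\mathcal W$, $q^{iA}$ it reads
\be
\Gamma_{11}\propto\int d^{12}z\Big[\ln\mathcal W\ln\bar{\mathcal W}+\sum_{n\geq1}\frac{1}{n^2(n+1)}\Big(-\frac{q^{iA}q_{iA}}{\mathcal W\bar{\mathcal W}}\Big)^n\Big].
\ee
The first term is $SU(2,2|2)$ invariant \cite{BKT}, and the others are integrals of dimensionless $\N=2$ primary scalars. The sum is $\N=4$ supersymmetric \cite{BI}. These two symmetries generate $PSU(2,2|4)$.

\subsection{The chiral primary superfield}

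The superfield $W^{IJ}$ is primary, of dimension one. The generators $\bar S$ and the conformal boosts lower the number of dotted indices, so they annihilate $W^{IJ}$, $\lambda$ and $F$. With a suitable normalization, the generators $S$ act as
\be
S^\gamma_KW^{IJ}=0,\qquad S^\gamma_K\lambda_{\alpha J}=\delta^\gamma_\alpha\bar W_{KJ},\qquad
S^\gamma_KF_{\alpha\beta}=\tfrac12\big(\delta^\gamma_\alpha\lambda_{\beta K}+\delta^\gamma_\beta\lambda_{\alpha K}\big).
\ee
The factor $\frac12$ follows from (\ref{Bianchi}). For $I\neq K$, the anticommutator $\{S^\gamma_K,D^I_\alpha\}$ must act on both $\bar W_{JL}$ and $\lambda_J$ as $\delta^\gamma_\alpha$ times the $SU(4)$ generator that replaces a lower index $I$ by $K$. Using $W^{IJ}\bar W_{KJ}=\delta^I_KX^2$, we find
\[
S^\gamma_K\big(\lambda_{\alpha I}W^{IJ}\lambda_{\beta J}\big)=-X^2\big(\delta^\gamma_\alpha\lambda_{\beta K}+\delta^\gamma_\beta\lambda_{\alpha K}\big).
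\]
Therefore the superfields
\be
\mathcal F_{\alpha\beta}=F_{\alpha\beta}+\frac{\lambda_{\alpha I}W^{IJ}\lambda_{\beta J}}{2X^2},\qquad
\Psi=\frac{\det\mathcal F}{X^4}
\label{Psi}
\ee
are primary. The second is a dimensionless singlet of the Lorentz group and of $SU(4)$, and it is polynomial in $F$. Up to conjugation and normalization, $\mathcal F/X^2$ is the combination that appears in the one-instanton action of \cite{BMW}; see eqs.~(2.24), (2.25) of \cite{Soft}.

To see that $\Psi$ is chiral, compute in two ways the Berezinian of the supermatrix
\[
\begin{pmatrix}\bar W&\frac12\lambda^T\\ \lambda&F\end{pmatrix}.
\]
The inverse of $\bar W_{IJ}$ is $-W^{IJ}/X^2$, so the two Schur complements are $\bar W+\xi$ and $\mathcal F$. Hence $Y^4/f=X^4/\det\mathcal F$, that is,
\be
\Psi=\frac{f}{Y^4},\qquad D^I_\alpha\Psi=0 .
\label{PsiY}
\ee

\subsection{Completions of the higher terms}

The full and chiral superspaces are homogeneous spaces of the complexified superconformal group. Their measures transform by the supertrace of the isotropy algebra on the tangent space. Only the dilatation has a nonzero supertrace, since the other generators are odd, nilpotent, or lie in semisimple subalgebras. The length dimension of the measure is $4-8=-4$ in the full superspace and $4-4=0$ in the chiral one. Consequently, the full integral of a singlet primary of dimension $-4$ is superconformal. So is the chiral integral of a dimensionless chiral singlet primary.

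Thus the functionals
\begin{align}
\Gamma_{p2}&=\frac1{M_p}\int d^4x\,\bar D^8\,\Psi^p,\qquad \Gamma_{2p}=\overline{\Gamma_{p2}}, && p\geq2,\label{Gp2}\\
\Gamma_{pq}&=\frac1{N_{pq}}\int d^{20}z\,\frac{\Psi^{p-2}\,\bar\Psi^{q-2}}{X^4}, && p,q\geq3,\label{Gpq}
\end{align}
are invariant under $PSU(2,2|4)$. The first family is of the type found in \cite{BMW}. The bosonic constant-field parts are multiples of $\ell_{pq}$ by dimension counting, and the essential point is that these multiples do not vanish.

In six dimensions
\be
\Delta^2(X^2)^{-m}=16\,(m-2)(m-1)\,m\,(m+1)\,(X^2)^{-m-2}.
\label{lap}
\ee
On constant fields $\bar D$ acts on $Y$ as it does on $X$. So (\ref{PsiY}) gives $[\bar D^8\Psi^p]=f^p\bar f^2\Delta^2X^{-4p}$, and (\ref{Gp2}) completes $\ell_{p2}$ for
\be
M_p=16\,(2p-2)(2p-1)(2p)(2p+1).
\label{Mp}
\ee
The calculation for (\ref{Gpq}) is given in Appendix A. It shows that $\Gamma_{pq}$ completes $\ell_{pq}$ for
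\be
\begin{aligned}
N_{pq}={}&2^{12}(p-2)(q-2)(2p-3)(2q-3)\\
&\times\Big(10+(2p-1)(2q-1)\big[4+(p-1)(q-1)\big]\Big).
\end{aligned}
\label{Npq}
\ee
We have $M_p>0$ for $p\geq2$ and $N_{pq}>0$ for $p,q\geq3$. Every allowed term is therefore completed.

The chiral integrals can also be written in the full superspace. Differentiating (\ref{lap}) at $m=2$ and using (\ref{D8}), we obtain $D^8(X^{-4}\ln X^2)=-96\,\Psi^2$. Hence
\be
\Gamma_{p2}=-\frac{1}{96M_p}\int d^{20}z\;\Psi^{p-2}\,\frac{\ln X^2}{X^4}.
\label{log}
\ee
The scale in the logarithm drops out because $D^8X^{-4}=0$. In particular $\Gamma_{22}$ is real, so its two definitions in (\ref{Gp2}) agree.

\subsection{Passing to $\N=2$ superfields}

Put $D^4=D^1_1D^2_1D^1_2D^2_2$. The function $U=W^{-2}\ln X^2$ is harmonic. Its Taylor series is therefore a sum of $SU(4)$ images of the powers $\varphi^l$ of section 3.3. Each image is annihilated by four of the eight $D$, so any product of five $D$ annihilates $U$. It follows that $D^4U$ is annihilated by all $D$. At $\lambda=0$ it equals $4f(\partial^{12})^2U=-4f/X^4$. Since $D^i_\alpha W=0$, we conclude that
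\be
\Psi=-\frac{1}{4W^2}\,D^4\ln X^2 .
\ee
Setting the hatted Grassmann coordinates to zero gives $W\to\bar{\mathcal W}$ and $\phi^{iA}\to\sqrt2\,q^{iA}$ \cite{BII}, so that
\be
\Psi\;\to\;-\frac{1}{4\bar{\mathcal W}^2}\,D^4\ln\big(\mathcal W\bar{\mathcal W}+q^{iA}q_{iA}\big).
\ee
This is the exact hypermultiplet extension of the scalar $\bar{\mathcal W}^{-2}D^4\ln\mathcal W$ of \cite{BKT}. The $\N=2$ Lagrangians follow from (\ref{Gpq}) and (\ref{log}) by applying the eight hatted derivatives.

\subsection{The quartic invariants}

By (\ref{D8}), the integral $\int d^{20}z\,K(X)$ depends only on $\Delta^2K$. Ref.~\cite{BII} considers the invariants $\mathcal I_1,\mathcal I_2,\mathcal I_3$ with the integrands
\[
(W\bar W)^2,\qquad(\phi^{+\hat+}\phi^{-\hat-})^2,\qquad \phi^{+\hat+}\phi^{-\hat-}\,W\bar W .
\]
For any value of the harmonics, $\Delta^2$ maps these to $64$, $64$ and $32$. Therefore
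\be
\mathcal I_1=\mathcal I_2=2\,\mathcal I_3=64\int d^4x\,\bar D^8f^2 .
\ee
The ratio $2:2:1$ found in \cite{BII} for the Maxwell terms thus holds for the whole functionals.

\section{One-loop effective action}

\subsection{The superfield action}

For the gauge group $SU(2)$ and constant bosonic fields, the one-loop Lagrangian is \cite{FT,BKT}
\be
\ell^{(1)}=\frac{f\bar f}{8\pi^2}\int_0^\infty ds\,s\,e^{-sX^2}\,\omega\Big(s\sqrt f,\,s\sqrt{\bar f}\Big),
\label{EH}
\ee
where
\[
\omega(x,y)=\frac{\cosh x-1}{x^2}\,\frac{\cosh y-1}{y^2}\,\frac{x^2-y^2}{\cosh x-\cosh y}
=\sum_{k,l\geq0}\omega_{kl}\,x^{2k}y^{2l}.
\]
We treat it as a power series in $f,\bar f$. It is convenient to write
\be
\frac1\omega=2-x^2y^2\,\frac{r(x)-r(y)}{x^2-y^2},
\ee
\[
r(x)=\frac1{\cosh x-1}-\frac2{x^2}+\frac16=-2\sum_{p\geq2}\frac{(2p-1)B_{2p}}{(2p)!}\,x^{2p-2},
\]
with $B_{2p}$ the Bernoulli numbers. The difference $\omega-\frac12$ is divisible by $x^2y^2$, so (\ref{EH}) has the form (\ref{criterion}). Integrating over $s$ gives $\ell^{(1)}=\sum\gamma_{pq}\ell_{pq}$, with
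\be
\gamma_{pq}=\frac{(2p+2q-3)!}{8\pi^2}\,\omega_{p-1,q-1}.
\ee
Since $\omega=\frac12+\frac14y^2r(x)+O(y^4)$, we have $\gamma_{11}=1/16\pi^2$ and
\[
\gamma_{p2}=-\frac{(2p-1)(2p+1)B_{2p}}{16\pi^2}.
\]
The results of section 4 now give a $PSU(2,2|4)$-invariant completion of the whole of (\ref{EH}):
\be
\boxed{
\begin{aligned}
\Gamma^{(1)}={}&\frac{\Gamma_{11}}{16\pi^2}
-\frac1{256\pi^2}\sideset{}{'}\sum_{p\geq2}\frac{B_{2p}}{2p\,(2p-2)}\int d^4x\,\big(\bar D^8\Psi^p+D^8\bar\Psi^p\big)\\
&+\sum_{p,q\geq3}\frac{\gamma_{pq}}{N_{pq}}\int d^{20}z\,\frac{\Psi^{p-2}\bar\Psi^{q-2}}{X^4}.
\end{aligned}}
\label{main}
\ee
The prime means that the self-conjugate term $p=2$ has weight $\frac12$. For a general gauge group broken to its maximal torus, one replaces $W^{IJ}$ by $\alpha(W^{IJ})$ and sums over the positive roots $\alpha$.

For example, the $F^8$ term is
\be
\frac{1}{61440\,\pi^2}\int d^4x\,\bar D^8\Psi^2=-\frac{1}{5898240\,\pi^2}\int d^{20}z\,\frac{\ln X^2}{X^4}.
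\label{F8}
\ee
The first term of the double sum has $\omega_{22}=1/86400$ and $N_{33}=7741440$, and equals $(3840\pi)^{-2}\int d^{20}z\,\Psi\bar\Psi/X^4$.

\subsection{Exactness of the completion}

A completion is in general not unique, since one may add invariants that vanish on constant fields. We now determine how far (\ref{main}) agrees with the full one-loop action obtained by integrating out the massive multiplets. That action is a superconformal invariant in the sense of section 2.2, because a one-loop correction to the transformations multiplies the free equations of motion. Its terms of order at most four are $\Gamma_{11}/16\pi^2$ \cite{BI,BIP}.

We shall show that \emph{the full one-loop action agrees with (\ref{main}) on all constant fields, fermions included, and in every bidegree $(a,b)$ with $\min(a,b)\leq8$.} The first part follows from (\ref{shift}). It gives the Lagrangian on these backgrounds as (\ref{EH}) with $X\to X+\xi+\bar\xi$.

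For the second part, and nowhere else, we use the classification of C\'ordova, Dumitrescu and Intriligator \cite{CDI} (see also \cite{DHHK}). It implies that, in a unitary $\N=4$ superconformal theory, a Lorentz-scalar supersymmetric deformation is a sum of a term $D^8\bar D^8K$ and of terms lying in BPS multiplets. These are the multiplets whose highest-weight primary is annihilated by both $D^1_\alpha$, or obeys the conjugate condition. We apply this to the free abelian multiplet, at each degree in the fields.

A primary annihilated by both $D^1_\alpha$ saturates the corresponding BPS bound, and so is built only from fields that saturate it. These are $W^{12},W^{13},W^{14}$ and $\bar\lambda^1_{\dot\alpha}$. They form the fundamental representation of a subalgebra $su(2|3)$, whose graded symmetric powers are irreducible. Thus the only BPS multiplets are those of $(W^{12})^n$. Half of the spinor derivatives annihilate this primary, so modulo total derivatives its multiplet contains only terms of order at most four. Every invariant of higher order is therefore a full superspace integral, and has $a,b\geq8$.

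Consider such an invariant with $b=8$. Its integrand $K$ has no dotted indices, so it is a Lorentz-scalar function of $X,\lambda,F$. By section 2.3, $D^8K$ is a Lorentz-scalar function of $Y$ and $F$. It vanishes unless $a=4p$, and then the invariant is
\be
\int d^4x\,\bar D^8\big(f^p\,g(Y)\big),\qquad p\geq2,
\label{chiralg}
\ee
for some function $g$. Its $2p$-photon vertex is $g(X_0)$ times the nonzero expression (\ref{vertex}) of Appendix B. Taking $X$-derivatives, we see that (\ref{chiralg}) vanishes only if $g=0$. Its invariance under $SO(6)$ and dilatations therefore requires $g\propto X^{-4p}$. So the invariant is a multiple of $\Gamma_{p2}$, and its coefficient is fixed by (\ref{EH}). The case $a=8$ is conjugate to this one. This proves the assertion.

Both $a$ and $b$ are even for a Lorentz scalar, so any term missing from (\ref{main}) has $a,b\geq10$. In particular, (\ref{F8}) is the entire eight-derivative part of the one-loop action, for all fields of the multiplet.

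\subsection{Comparison with the four-photon amplitude}

The coefficient in (\ref{F8}) was fixed by eight constant Maxwell fields. The same invariant contains a $\partial^4F^4$ term, which gives an independent test. Its quartic part is $\bar D^8f^2/(61440\pi^2X_0^8)$. By Appendix B, the four-photon vertex of $\bar D^8f^2$ is $32(s^2+t^2+u^2)$ times that of $f\bar f$, where $s,t,u$ are the Mandelstam variables. Relative to the leading term $f\bar f/(16\pi^2X_0^4)$, we obtain the correction
\be
\frac{16\cdot32}{61440}\,\frac{s^2+t^2+u^2}{X_0^4}=\frac{s^2+t^2+u^2}{120\,X_0^4}.
\ee
This agrees with the expansion of the one-loop box integrals in eq.~(2.14) of \cite{Soft}.

\section{Conclusions}

We have solved the on-shell completion problem for Lagrangians depending on the scalars and the Maxwell field of one abelian $\N=4$ multiplet. The answer is the criterion (\ref{criterion}). Every admissible scale- and $SO(6)$-invariant term beyond $F^4$ has one of the superconformal completions (\ref{Gp2}), (\ref{Gpq}). They combine into the action (\ref{main}), which extends the $\N=4$ superfield result of \cite{BII} to all orders in the field strength.

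The results have three limits. First, they concern the undeformed transformations. The criterion excludes $F^6$, in agreement with \cite{DHHK,CHW}, so the two-loop $F^6$ term can be completed only together with a deformation of supersymmetry. We have not constructed that deformation. Second, the one-loop action contains further terms with $a,b\geq10$ that vanish on constant fields, such as $\partial^6F^4$, and (\ref{main}) does not determine them. Third, the criterion is proved for a single abelian multiplet. This suffices at one loop for any gauge group, but higher loops couple several roots. It would be interesting to extend the criterion to that case, and to classify the superconformal invariants that vanish on constant fields.

\appendix

\section{Calculation of $N_{pq}$}

Put $\rho=X^2$, $m=2p-4$ and $n=2q-4$. By (\ref{PsiY}), the integrand of (\ref{Gpq}) is
\[
K=f^{p-2}\bar f^{q-2}\,h(X)\,U(Y)\,V(\bar Y),\qquad h=\rho^{-2},\quad U=\rho^{-m},\quad V=\rho^{-n}.
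\]
On constant fields $D$ annihilates $Y$ and acts on $\bar Y$ as on $X$. Likewise $\bar D$ annihilates $\bar Y$ and acts on $Y$ as on $X$. The derivation of (\ref{D16}) then gives
\be
[D^8\bar D^8K]=f^p\bar f^q\,\big((\partial_h+\partial_U)^2\big)^2\big((\partial_h+\partial_V)^2\big)^2\,hUV .
\ee
Here $\partial_h$, $\partial_U$, $\partial_V$ are the six-dimensional gradients acting on the indicated factors, all taken at the point $X$.

Since $h$ is harmonic, $\partial_h^2=0$ and all derivative tensors of $h$ are traceless. On $U$ we may therefore replace $\partial_h\cdot\partial_U$ by $2(X\cdot\partial_h)\,d/d\rho$, with the factors $X$ not differentiated. Write $e=-X\cdot\partial_h$ and use $\Delta\rho^{-m}=4m(m-2)\rho^{-m-1}$. Then
\be
\big(2\,\partial_h\cdot\partial_U+\partial_U^2\big)^2U=16\,m(m+1)\,\rho^{-m-2}\,P_m(e),
\ee
\[
P_m(e)=e^2+2(m-2)\,e+(m-1)(m-2).
\]
The same formula holds for $V$, with $m\to n$.

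The function $h$ is homogeneous of degree $-4$, so $e^jh=\frac{(j+3)!}{3!}\,h$. Thus $e^0,\dots,e^4$ are to be replaced by $1,4,20,120,840$. With respect to these moments the polynomials
\[
1,\qquad e-4,\qquad e^2-10e+20
\]
are orthogonal, with squared norms $1$, $4$, $40$. In this basis
\[
P_m=(e^2-10e+20)+2(m+3)(e-4)+(m+2)(m+3).
\]
Hence $[D^8\bar D^8K]=N_{pq}\,\ell_{pq}$, where
\be
\begin{aligned}
N_{pq}={}&256\,m(m+1)\,n(n+1)\\
&\times\big[40+16(m+3)(n+3)+(m+2)(m+3)(n+2)(n+3)\big].
\end{aligned}
\ee
Substituting $m=2p-4$ and $n=2q-4$ gives (\ref{Npq}).

\section{Plane-wave vertices of the chiral integrals}

On a plane wave with momentum $\mu\tilde\mu$ we have
\[
D^I_\alpha=\mu_\alpha d^I,\qquad \bar D_{\dot\alpha I}=\tilde\mu_{\dot\alpha}\bar d_I,\qquad \{d^I,\bar d_J\}=2\delta^I_J,
\]
and $F=\mu\mu\,\Phi$, $\bar F=\tilde\mu\tilde\mu\,\bar\Phi$. Equations (\ref{Bianchi}) give
\[
2\Phi=d^2d^1W^{34},\qquad 2\bar\Phi=\bar d_4\bar d_3W^{34},\qquad \bar d_1W^{34}=\bar d_2W^{34}=0,
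\]
where the superscripts on $d$ are $SU(4)$ indices. Therefore $\bar d_4\bar d_3\bar d_1\bar d_2\,\Phi=4\bar\Phi$.

Let $H$ be the sum of $\prod\langle ij\rangle^2$ over all pairings. The multilinear part of $f^p$ on $2p$ waves is $p!\,H(1,\dots,2p)\,\Phi_1\cdots\Phi_{2p}$. To obtain $\bar F$ on legs 1 and 2 and $F$ on the others, four factors of $\bar D^8$ must act on each of these two legs. This produces the factor $4^2[12]^4$, so the vertex of $\bar D^8f^p$ is
\be
16\,p!\,[12]^4\,H(1,\dots,2p).
\label{vertex}
\ee
It is nonzero for $p\geq2$. Indeed, $H>0$ for real generic $\mu_i$, and momentum conservation leaves $\tilde\mu_1,\tilde\mu_2$ free.

For $p=2$, momentum conservation gives $[12]^2\langle13\rangle^2=[24]^2\langle34\rangle^2$ and $[12]^2\langle14\rangle^2=[23]^2\langle34\rangle^2$. The products $\langle ij\rangle[ij]$ are the Mandelstam variables up to sign, so (\ref{vertex}) becomes
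\[
32\,(s^2+t^2+u^2)\,[12]^2\langle34\rangle^2 .
\]
The last factor, $[12]^2\langle34\rangle^2$, is the vertex of $f\bar f$.

\end{document}
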